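\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nrm}{\mathrm{N}}
\newcommand{\Irm}{\mathrm{I}}
\newcommand{\Prm}{\mathrm{P}}
\newcommand{\IPrm}{\mathrm{IP}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\FN}{\mathbf{F}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\pbf}{\mathbf{p}}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ext}[1]{{\textstyle\bigwedge_{#1}}}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
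\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Space-Time Strict Polyhedral Approximation]{A Short Proof of the Space-Time Strict Polyhedral Approximation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonicatto, Rindler and Turnbull have shown that a space-time trajectory of normal or integral currents can be approximated by polyhedral trajectories with almost no increase in the variation, or in the $\Lrm^1$- and $\Lrm^\infty$-norms of the slice mass. We give a short proof of the full, anisotropic form of their theorem. The trajectory is approximated as a single current in space-time, for a suitable integrand, and the few times at which the slices are too large are then deleted. The static approximation results that this requires are proved as well.

\vspace{.5em}
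\end{abstract}

\maketitle

\section{Introduction}

Federer and Fleming \cite{FF} showed that normal and integral currents are flat limits of polyhedral chains whose masses converge. Later versions allow anisotropic energies \cite{Federer74} or keep a polyhedral boundary fixed \cite{GMS,CFM}. A model of dislocation motion \cite{HR} has led to the study of currents in space-time \cite{Rindler}, for which other quantities take the place of the mass. The corresponding approximation theorem was recently obtained by Bonicatto, Rindler and Turnbull \cite{BRT}. The purpose of this note is to simplify its proof.

Let $0\le k\le d$, and write $\pbf(t,x):=x$ for $(t,x)\in\R\times\R^d=\R^{1+d}$. A \textbf{space-time trajectory} is a normal $(1+k)$-current $S$ in $[0,1]\times\R^d$ with no boundary in $(0,1)\times\R^d$. Thus
\[
 \partial S=\delta_1\times\partial^+S-\delta_0\times\partial^-S
\]
for two normal $k$-cycles $\partial^\pm S$ in $\R^d$, the \textbf{endpoints} of $S$. We denote by $S(t)$ the slice of $S$ at time $t$, viewed as a $k$-current in $\R^d$, and by $\Var(S):=\int\Vert\pbf\vec S\Vert\dd\Vert S\Vert$ the \textbf{variation} of $S$. In its isotropic form the theorem reads as follows.

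\begin{theorem}[{\cite[Theorem 1.2]{BRT}}]\label{tm:Intro}
Suppose that the space-time trajectory $S$ is supported in $[0,1]\times\Int K$, where $K\subset\R^d$ is compact. For every $\varepsilon>0$, some polyhedral space-time trajectory $P$ in $[0,1]\times K$ lies within flat distance $\varepsilon$ of $S$ and satisfies
\begin{align*}
 \Var(P)&\le\Var(S)+\varepsilon, & \int\Mbf(P(t))\dd t&\le\int\Mbf(S(t))\dd t+\varepsilon,\\
 \Mbf(\partial^\pm P)&\le\Mbf(\partial^\pm S)+\varepsilon, & \esssup_t\Mbf(P(t))&\le\esssup_t\Mbf(S(t))+\varepsilon.
\end{align*}
\end{theorem}

The full version \cite[Theorem 4.1]{BRT} measures the slices and the variation with anisotropic, position-dependent integrands $\psi$ and $\phi$. It also preserves integrality and polyhedral endpoints. This is the version we prove, as Theorem \ref{tm:Main}.

The proof in \cite{BRT} replaces $S$ by a trajectory that is constant on each of $N$ time intervals. It then approximates the two endpoints, the $N$ states and the $N+1$ jumps, correcting each jump so that the pieces fit together. A direct approximation of $S$ is avoided there because convergence of the mass in $\R^{1+d}$ neither implies nor follows from convergence of the variation and the slice masses \cite[Examples 2.14 and 2.15]{BRT}. We do approximate $S$ directly, on the basis of two observations.

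The first is that those examples concern only the Euclidean mass. The sum of the variation and the integrated slice mass is itself an anisotropic mass on $\R^{1+d}$, and static approximation applies to it. Lower semicontinuity then forces the variations to converge, and the slice masses to converge in $\Lrm^1$.

The second is that the $\Lrm^\infty$-bound follows from this $\Lrm^1$-convergence. The times at which a slice is too large form a set of small measure. A monotone, piecewise affine change of time collapses this set to finitely many points. Doing so removes the offending slices, creates no boundary and cannot increase the variation.

We also shorten the static theory, which we prove in full. Normal currents are approximated by averaging translates of small simplices, and integral currents by interpolating charts. The density and covering arguments, the flattening diffeomorphisms and Reshetnyak's continuity theorem, which are used in \cite[Section 3]{BRT}, are not needed. Only textbook results are quoted. The boundary strict approximation theorem \cite[Theorems 1.1 and 3.16]{BRT} is obtained along the way. The rational and Lipschitz approximation results of \cite{BRT} are derived there from these two theorems, and we do not revisit those derivations.

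Several ingredients come from earlier work. Mollification is used for polyhedral approximation in \cite[4.1.23]{Federer69}. Replacing point masses by small cells is an idea of Whitney \cite{Whitney} (see also \cite[Section 4.2.1]{Harrison}), and our averaging step is an explicit form of Mazur's lemma. Approximation by unions of cubes in charts appears, for instance, in \cite{Goldhirsch} and \cite[Lemma 3.2]{Stadler}. The boundary correction in Proposition \ref{pp:Static} is the known one; see \cite[Section 1.3.4]{GMS}, \cite[Section 1.2]{CFM} and \cite[Proposition 3.15]{BRT}. Approximating a sum of two functionals and separating them by lower semicontinuity is a familiar device, used for example in \cite[Corollary 1.3]{CFM}. The passage to $\Lrm^1$-convergence is Scheff\'e's argument, as in \cite[Proposition 2.9]{BRT}. Finally, the variation is known to be invariant under injective changes of time; see \cite{Rindler} and \cite[Proposition 2.7]{BRT}. What appears to be new is the reduction to one static problem in space-time, together with the use of a non-injective change of time to obtain the uniform bound.

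\subsection*{AI Declaration}
This note was written by an AI system.

\section{Preliminaries}

All currents have compact support, and $0$-currents have zero boundary. For $A\subset\R^n$, the normal, integral and polyhedral $m$-currents supported in $A$ form the classes $\Nrm_m(A)$, $\Irm_m(A)$ and $\Prm_m(A)$. We put $\IPrm_m(A):=\Irm_m(A)\cap\Prm_m(A)$ and $\Nbf(T):=\Mbf(T)+\Mbf(\partial T)$. The \textbf{flat norm} and the \textbf{homogeneous flat norm} are
\[
 \FN_A(T):=\inf\{\Mbf(Y)+\Mbf(X):T=Y+\partial X\},\qquad
 \FN^\circ_A(T):=\inf\{\Mbf(X):T=\partial X\},
\]
where $X$ and $Y$ have finite mass and are supported in $A$. Requiring them to be integer-rectifiable gives $\FI_A$ and $\FI_A^\circ$. When $T$ is normal, so are $X$ and $Y$, because $\partial Y=\partial T$ and $\partial X=T-Y$. These definitions therefore agree with those of \cite{BRT}. The Lebesgue measure of $G\subset\R$ is written $|G|$.

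\subsection{Anisotropic Masses}

Let $V$ be a finite-dimensional normed space. By an \textbf{integrand} we mean a continuous function $\psi:\R^n\times V\to[0,\infty)$ which is a norm in its second variable. For a compactly supported $V$-valued measure $\mu=\zeta\lambda$, with $\lambda$ a positive measure, put
\[
 \Mbf_\psi(\mu):=\int\psi(x,\zeta(x))\dd\lambda(x).
\]
This is independent of the choice of $\lambda$ and subadditive in $\mu$. For bounded $U\subset\R^n$, compactness provides $C\ge1$ and a function $\vartheta$, with $\vartheta(r)\to0$ as $r\to0$, such that
\begin{equation}\label{eq:Compare}
 C^{-1}\Vert\xi\Vert\le\psi(x,\xi)\le C\Vert\xi\Vert,\qquad
 \psi(y,\xi)\le(1+\vartheta(r))\,\psi(x,\xi)
\end{equation}
whenever $x,y\in U$ and $|x-y|\le r$.

If measures $\mu_j$ with supports in a fixed compact set converge to a measure $\mu$ as distributions, then
\begin{equation}\label{eq:LSC}
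 \Mbf_\psi(\mu)\le\liminf_{j\to\infty}\Mbf_\psi(\mu_j).
\end{equation}
This is Reshetnyak's lower semicontinuity theorem \cite[Theorem 2.38]{AFP}. It applies because, by \eqref{eq:Compare}, any subsequence on which $\Mbf_\psi$ is bounded converges weakly* as measures.

An $m$-current $T=\vec T\,\Vert T\Vert$ of finite mass is a measure with values in $V=\ext{m}\R^n$, which carries the mass norm. An integrand on $\R^n\times\ext{m}\R^n$ is called \textbf{flat} if, for all $x$ and $\xi$, the number $\psi(x,\xi)$ is the infimum of $\sum_i\psi(x,\xi_i)$ over all finite decompositions $\xi=\sum_i\xi_i$ into simple $m$-vectors. The mass norm is flat \cite[1.8.1]{Federer69}.

\subsection{Slices and Variation}

Let $e_0$ be the unit vector in the time direction. Every $\xi\in\ext{1+k}\R^{1+d}$ splits uniquely as
\[
 \xi=e_0\wedge\xi'+\pbf\xi,\qquad \xi'\in\ext{k}\R^d,\quad\pbf\xi\in\ext{1+k}\R^d.
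\]
For $S\in\Nrm_{1+k}(\R^{1+d})$ and an integrand $\phi$ on $\R^d\times\ext{1+k}\R^d$, the \textbf{$\phi$-variation} is
\[
 \Var_\phi(S):=\int\phi(x,\pbf\vec S(t,x))\dd\Vert S\Vert(t,x).
\]
The other component of $S$ records the slices. By \cite[4.2.1, 4.3.1, 4.3.2]{Federer69}, for every $k$ the slices $S(t)$ are normal for a.e.\ $t$ and satisfy
\begin{equation}\label{eq:Slice}
 \vec S\,'\,\Vert S\Vert=\int\delta_t\otimes S(t)\dd t,\qquad
 \int\Mbf(S(t))\dd t\le\Mbf(S),\qquad
 (\partial S)(t)=-\partial(S(t)).
\end{equation}
Let $\zeta$ be the density of $\vec S\,'\,\Vert S\Vert$ with respect to $\int\delta_t\otimes\Vert S(t)\Vert\dd t$. Testing the first identity with product functions shows that $S(t)=\zeta(t,\cdot)\Vert S(t)\Vert$ for a.e.\ $t$. Hence every integrand $\psi$ on $\R^d\times\ext{k}\R^d$ satisfies
\begin{equation}\label{eq:Coarea}
 \int\Mbf_\psi(S(t))\dd t=\int\psi(x,\vec S\,'(t,x))\dd\Vert S\Vert(t,x).
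\end{equation}

\subsection{Homotopies and Deformations}

Let $T$ be a normal $m$-current and let $H$ be the affine homotopy from a Lipschitz map $f$ to a Lipschitz map $g$. Write $H(T):=H_*(\cur{0,1}\times T)$. Then \cite[4.1.9, 4.1.14]{Federer69}
\begin{equation}\label{eq:Homotopy}
\begin{aligned}
 g_*T-f_*T&=\partial H(T)+H(\partial T),\\
 \Mbf(H(T))&\le\sup_{\supp T}|f-g|\cdot\max\{\Lip f,\Lip g\}^m\,\Mbf(T),
\end{aligned}
\end{equation}
and $\Mbf(f_*T)\le(\Lip f)^m\Mbf(T)$. All these currents are integral if $T$ is.

We use the deformation theorem \cite[4.2.9]{Federer69} only for currents with polyhedral boundary. The remainder produced by deforming the boundary is then polyhedral, and we absorb it into $P$.

\begin{proposition}[Deformation Theorem]\label{pp:Deformation}
Suppose that $Y\in\Nrm_m(\R^n)$ has polyhedral boundary and that $\delta>0$. Then $Y=P+\partial X$ with $P$ polyhedral and $X$ normal, both supported within distance $2n\delta$ of $\supp Y$, and
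\[
 \Mbf(P)\le\gamma\bigl(\Mbf(Y)+\delta\,\Mbf(\partial Y)\bigr),\qquad\Mbf(X)\le\gamma\delta\,\Mbf(Y),
\]
where $\gamma=\gamma(m,n)$. For integral $Y$, the currents $P$ and $X$ are integral.
\end{proposition}

\section{Static Polyhedral Approximation}

Throughout this section, $U\subset\R^n$ is bounded and open, $\psi$ is a flat integrand on $\R^n\times\ext{m}\R^n$, and $C$ and $\vartheta$ are as in \eqref{eq:Compare}.

\subsection{Normal Currents}

It is easy to approximate a current weakly by small simplices. Mollification turns this weak convergence into convergence in mass, and a mollified polyhedral chain is an average of polyhedral chains.

\begin{lemma}\label{lm:Normal}
For $T\in\Nrm_m(U)$ and $\varepsilon>0$, some $P\in\Prm_m(U)$ satisfies $\FN_U(P-T)<\varepsilon$ and $\Mbf_\psi(P)<\Mbf_\psi(T)+\varepsilon$.
\end{lemma}

\begin{proof}
Given $j\ge1$, partition $\supp T$ into finitely many Borel sets $B_i$ of diameter at most $1/j$, and pick $x_i\in B_i$. As $\psi$ is flat, we can write each $v_i:=\int_{B_i}\vec T\dd\Vert T\Vert$ as a finite sum of non-zero simple $m$-vectors $\xi_{il}$ in such a way that
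\[
 \sum_{i,l}\psi(x_i,\xi_{il})\le\sum_i\psi(x_i,v_i)+\frac1j\le(1+\vartheta(1/j))\,\Mbf_\psi(T)+\frac1j.
\]
The second step uses Jensen's inequality and \eqref{eq:Compare}. Let $\nu_{il}$ be the uniform probability measure on an $m$-simplex which contains $x_i$, is parallel to $\xi_{il}$ and has diameter at most $1/j$. Then $P_j:=\sum_{i,l}\xi_{il}\,\nu_{il}$ is a polyhedral chain, and \eqref{eq:Compare} gives
\begin{equation}\label{eq:Weak1}
 \limsup_{j\to\infty}\Mbf_\psi(P_j)\le\Mbf_\psi(T).
\end{equation}
Comparing both $P_j$ and $T$ with $\sum_iv_i\delta_{x_i}$, we find for every smooth form $\omega$ that
\begin{equation}\label{eq:Weak2}
 |(P_j-T)(\omega)|\le\frac{\Lip\omega}{j}\Bigl(\Mbf(T)+\sum_{i,l}\Vert\xi_{il}\Vert\Bigr).
\end{equation}
The bracket is bounded in $j$, again by \eqref{eq:Compare}.

Now let $0<2r<\operatorname{dist}(\supp T,\R^n\setminus U)$, and let $\rho$ be a smooth probability density supported in the ball $B:=B(0,r)$. By \eqref{eq:Weak2}, the smooth $m$-vector fields $\rho*(P_j-T)$ tend to zero uniformly, and hence in mass. In view of \eqref{eq:Weak1}, we may fix $j>1/r$ with
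\[
 \Mbf(\rho*P_j-\rho*T)\le r,\qquad\Mbf_\psi(P_j)\le\Mbf_\psi(T)+r.
\]

Write $R^h$ for the translate of a current $R$ by $h$, so that $\rho*R=\int R^h\rho(h)\dd h$. Let $\pi:B\to B$ be a Borel map with finitely many values and with $|\pi(h)-h|\le s$ for all $h$. Apply \eqref{eq:Homotopy} to the translations by $\pi(h)$ and by $h$, and integrate against $\rho(h)\dd h$. This gives
\[
 \FN_U\Bigl(\rho*R-\int R^{\pi(h)}\rho(h)\dd h\Bigr)\le s\,\Nbf(R)\qquad\text{for }R\in\{T,P_j\}.
\]
For $R=T$ we take $\pi=0$ and obtain $\FN_U(\rho*T-T)\le r\,\Nbf(T)$. For $R=P_j$ we take $\pi$ so close to the identity that $s\,\Nbf(P_j)\le r$, and we put $P:=\int P_j^{\pi(h)}\rho(h)\dd h$. This is a finite convex combination of translates of $P_j$. Therefore $P\in\Prm_m(U)$ and
\[
 \FN_U(P-T)\le(2+\Nbf(T))\,r,\qquad\Mbf_\psi(P)\le(1+\vartheta(r))(\Mbf_\psi(T)+r).
\]
It remains to take $r$ small.
\end{proof}

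\subsection{Integral Currents}

Averaging destroys integrality, so here we interpolate charts instead. For a Lipschitz map $f:[0,1]^m\to\R^n$ and a Borel set $A\subset[0,1]^m$, put
\[
 E(f,A):=\int_A\psi(f,\partial_1f\wedge\dots\wedge\partial_mf)\dd y.
\]
By the area formula, $\Mbf_\psi(f_*\cur{A})=E(f,A)$ if $f$ is a $\Crm^1$-embedding or an affine map.

\begin{lemma}\label{lm:Integral}
For $T\in\Irm_m(U)$ and $\varepsilon>0$, some $P\in\IPrm_m(U)$ satisfies $\FI_U(P-T)<\varepsilon$ and $\Mbf_\psi(P)<\Mbf_\psi(T)+\varepsilon$.
\end{lemma}

\begin{proof}
For $m=0$ take $P=T$. For $m\ge1$, the current $T$ is carried by countably many $m$-dimensional $\Crm^1$-submanifolds, is tangent to them and has integer multiplicity \cite[3.2.29, 4.1.28]{Federer69}. Split the carrying set into countably many disjoint Borel pieces, each of which lies in one chart and has constant multiplicity with respect to the orientation of that chart. We obtain $\Crm^1$-embeddings $f_i:[0,1]^m\to U$, Borel sets $A_i$ and $\theta_i\in\Z$ with
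\[
 T=\sum_i\theta_i\,(f_i)_*\cur{A_i},\qquad\Mbf_\psi(T)=\sum_i|\theta_i|\,E(f_i,A_i),
\]
the first series converging in mass. Truncate the series, and replace each remaining $A_i$ by a finite union $D_i\subset[0,1]^m$ of dyadic cubes which is close to $A_i$ in measure. Since each $Df_i$ is bounded, we can arrange that $\tilde T:=\sum_{i\le N}\theta_i(f_i)_*\cur{D_i}$ satisfies
\[
 \Mbf(\tilde T-T)<\varepsilon,\qquad\sum_{i\le N}|\theta_i|\,E(f_i,D_i)<\Mbf_\psi(T)+\varepsilon.
\]

Triangulate $[0,1]^m$ by cutting every dyadic cube of side $2^{-j}$ into $m!$ congruent simplices in the standard way. Let $f_{ij}$ be affine on each simplex and equal to $f_i$ at the vertices. The simplices have a fixed shape and $Df_i$ is uniformly continuous, so $f_{ij}\to f_i$ and $Df_{ij}\to Df_i$ in $\Lrm^\infty$ as $j\to\infty$. For large $j$, the affine homotopies from $f_i$ to $f_{ij}$ stay in $U$, and
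\[
 P_j:=\sum_{i\le N}\theta_i\,(f_{ij})_*\cur{D_i}\in\IPrm_m(U).
\]
Applying \eqref{eq:Homotopy} to the integral currents $\cur{D_i}$ shows that $\FI_U(P_j-\tilde T)\to0$. Summing over the simplices, we also have
\[
 \Mbf_\psi(P_j)\le\sum_{i\le N}|\theta_i|\,E(f_{ij},D_i)\longrightarrow\sum_{i\le N}|\theta_i|\,E(f_i,D_i).
\]
Thus $P_j$ has the required properties for large $j$.
\end{proof}

\subsection{Prescribing the Boundary}

The error left by these lemmas is a small boundary plus a current of small mass. The deformation theorem makes the latter polyhedral at little cost.

\begin{proposition}\label{pp:Static}
Suppose that $T\in\Nrm_m(U)$ has polyhedral boundary and that $\varepsilon>0$. Then
\[
 T=P+\partial X,\qquad\Mbf_\psi(P)\le\Mbf_\psi(T)+\varepsilon,\qquad\Mbf(X)\le\varepsilon
\]
for some $P\in\Prm_m(U)$ and $X\in\Nrm_{m+1}(U)$, which may be taken integral when $T$ is integral.
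\end{proposition}

\begin{proof}
Given $\alpha>0$, Lemma \ref{lm:Normal} yields $P_0\in\Prm_m(U)$ and normal currents $Y$ and $X_0$ in $U$ with
\[
 T=P_0+Y+\partial X_0,\qquad\Mbf(Y)+\Mbf(X_0)\le\alpha,\qquad\Mbf_\psi(P_0)\le\Mbf_\psi(T)+\alpha.
\]
For integral $T$ we use Lemma \ref{lm:Integral} instead, and every current in this proof is then integral. The boundary $\partial Y=\partial T-\partial P_0$ is polyhedral, so Proposition \ref{pp:Deformation} gives $Y=P_1+\partial X_1$. Here we take $\delta\le1$ so small that $\delta\,\Mbf(\partial Y)\le\alpha$ and that $P_1$ and $X_1$ are supported in $U$. Then $P:=P_0+P_1$ and $X:=X_0+X_1$ satisfy $T=P+\partial X$ and
\[
 \Mbf_\psi(P)\le\Mbf_\psi(T)+(1+2C\gamma)\alpha,\qquad\Mbf(X)\le(1+\gamma)\alpha.
\]
A small enough $\alpha$ completes the proof.
\end{proof}

Two applications of this proposition give the boundary strict approximation theorem. It is not used in Section \ref{s:ST}.

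\begin{theorem}[{\cite[Theorem 3.16]{BRT}}]\label{tm:Boundary}
Let $\psi^1$ and $\psi^2$ be flat integrands for $m$-vectors and $(m-1)$-vectors in $\R^n$, and let $K_2\subset K_1\subset\R^n$ be compact sets. Given $\varepsilon>0$ and $T\in\Nrm_m(\Int K_1)$ with $\supp\partial T\subset\Int K_2$, one can find $P\in\Prm_m(K_1)$ with $\supp\partial P\subset K_2$ and
\begin{align*}
 \FN_{K_1}(P-T)&\le\varepsilon,&\Mbf_{\psi^1}(P)&\le\Mbf_{\psi^1}(T)+\varepsilon,\\
 \FN^\circ_{K_2}(\partial P-\partial T)&\le\varepsilon,&\Mbf_{\psi^2}(\partial P)&\le\Mbf_{\psi^2}(\partial T)+\varepsilon.
\end{align*}
When $\partial T$ is integral, one may take $\partial P$ integral and replace $\FN^\circ$ by $\FI^\circ$. When $T$ is integral, one may also take $P$ integral and replace $\FN$ by $\FI$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{pp:Static} to the cycle $\partial T$ in $\Int K_2$, with integrand $\psi^2$ and tolerance $\alpha$. This gives $\partial T=B+\partial Y$ with $B$ polyhedral and $\Mbf(Y)\le\alpha$. As $\partial(T-Y)=B$, a second application, in $\Int K_1$ and with $\psi^1$, gives $T-Y=P+\partial X$ with $\Mbf(X)\le\alpha$. Now $\partial P=B$ and $\Mbf_{\psi^1}(P)\le\Mbf_{\psi^1}(T)+(C+1)\alpha$, where $C$ is the constant in \eqref{eq:Compare} for $\psi^1$ on $K_1$. All four estimates follow for small $\alpha$. Moreover, $B$ and $Y$ are integral if $\partial T$ is, and $P$ and $X$ are integral if $T$ is.
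\end{proof}

\section{Approximation of Space-Time Trajectories}\label{s:ST}

We come to the main theorem. Theorem \ref{tm:Intro} is contained in the case where $\psi$ and $\phi$ are the mass norms.

\begin{theorem}[{\cite[Theorem 4.1]{BRT}}]\label{tm:Main}
Let $\psi$ and $\phi$ be flat integrands on $\R^d\times\ext{k}\R^d$ and $\R^d\times\ext{1+k}\R^d$ respectively. Suppose that $S\in\Nrm_{1+k}([0,1]\times\Int K)$ is a space-time trajectory, where $K\subset\R^d$ is compact. For every $\varepsilon>0$ one can find a space-time trajectory $P\in\Prm_{1+k}([0,1]\times K)$ with all of the following properties, in which the two signs are treated independently.
\begin{enumerate}
\item $\FN_{[0,1]\times K}(P-S)\le\varepsilon$, and
\[
 \Var_\phi(P)\le\Var_\phi(S)+\varepsilon,\qquad\int\Mbf_\psi(P(t))\dd t\le\int\Mbf_\psi(S(t))\dd t+\varepsilon.
\]
\item $\FN_K^\circ(\partial^\pm P-\partial^\pm S)\le\varepsilon$ and $\Mbf_\psi(\partial^\pm P)\le\Mbf_\psi(\partial^\pm S)+\varepsilon$.
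\item $\esssup_{t\in[0,1]}\Mbf_\psi(P(t))\le\esssup_{t\in[0,1]}\Mbf_\psi(S(t))+\varepsilon$.
\item When $\partial^\pm S$ is integral, so is $\partial^\pm P$, and $\FI_K^\circ(\partial^\pm P-\partial^\pm S)\le\varepsilon$.
\item When $S$ is integral, so is $P$, and $\FI_{[0,1]\times K}(P-S)\le\varepsilon$.
\item When $\partial^\pm S$ is polyhedral, $\partial^\pm P=\partial^\pm S$.
\end{enumerate}
\end{theorem}

\subsection{Deleting Times}

Let $G\subset[0,1]$ be a finite union of closed intervals with $|G|>0$. Consider the clock that runs only during $G$,
\[
 a(t):=\frac{|G\cap(-\infty,t]|}{|G|},\qquad\Phi_G(t,x):=(a(t),x).
\]
The function $a$ maps $\R$ onto $[0,1]$ and fixes $0$ and $1$. For $t\in[0,1]$, both $t$ and $a(t)$ lie between $|G\cap[0,t]|$ and $|G\cap[0,t]|+1-|G|$. Hence
\begin{equation}\label{eq:Clock}
 \Lip\Phi_G\le|G|^{-1},\qquad|\Phi_G-\id|\le1-|G|\quad\text{on }[0,1]\times\R^d.
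\end{equation}

\begin{lemma}\label{lm:Delete}
Let $Q\in\Prm_{1+k}(\R^{1+d})$. Then $t\mapsto\Mbf_\psi(Q(t))$ is finite and continuous outside a finite set. Moreover, $P:=(\Phi_G)_*Q$ is polyhedral, $\Var_\phi(P)\le\Var_\phi(Q)$, and
\[
 \int\Mbf_\psi(P(t))\dd t=\frac1{|G|}\int_G\Mbf_\psi(Q(t))\dd t,\qquad
 \esssup_{t\in[0,1]}\Mbf_\psi(P(t))=\esssup_{t\in G}\Mbf_\psi(Q(t)).
\]
\end{lemma}

\begin{proof}
Write $Q=\sum_i\theta_i\cur{\sigma_i}$ with distinct simplices $\sigma_i$ of a simplicial complex, subdivided so that $\Phi_G$ is affine on each $\sigma_i$. Between consecutive time coordinates of vertices, the non-empty slices of the $\sigma_i$ are non-overlapping $k$-polytopes of fixed orientation whose vertices move affinely. This proves the first assertion.

Affine images of simplices are polyhedral, and so $P$ is polyhedral. Every $(1+k)$-simplex $\sigma$ satisfies $\Var_\phi(\cur{\sigma})=\Mbf_\phi(\pbf_*\cur{\sigma})$ by the area formula. Since $\pbf\circ\Phi_G=\pbf$, we obtain
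\[
 \Var_\phi(P)\le\sum_i|\theta_i|\Var_\phi\bigl((\Phi_G)_*\cur{\sigma_i}\bigr)=\sum_i|\theta_i|\Var_\phi(\cur{\sigma_i})=\Var_\phi(Q).
\]
Finally, $a$ takes only finitely many values outside $G$. It maps the components of $G$, with slope $1/|G|$, onto intervals which tile $[0,1]$. Thus $P(a(t))=Q(t)$ for a.e.\ $t\in G$, and the two identities follow by a change of variables.
\end{proof}

\subsection{Proof of Theorem \ref{tm:Main}}

Let $C\ge1$ be the constant in \eqref{eq:Compare} for $\phi$ on $K$, and put $\alpha:=\varepsilon/(4C)$.

\smallskip\noindent\emph{Step 1: The endpoints.}
Proposition \ref{pp:Static}, applied to the cycles $\partial^\pm S$ in $\Int K$, gives polyhedral cycles $B^\pm$ and normal currents $Y^\pm$ with
\begin{equation}\label{eq:Ends}
 \partial^\pm S=B^\pm+\partial Y^\pm,\qquad\Mbf_\psi(B^\pm)\le\Mbf_\psi(\partial^\pm S)+\alpha,\qquad\Mbf(Y^\pm)\le\alpha.
\end{equation}
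For an integral endpoint we take $B^\pm$ and $Y^\pm$ integral, and for a polyhedral endpoint we take $Y^\pm=0$. The trajectory
\[
 \tilde S:=S+\delta_0\times Y^--\delta_1\times Y^+
\]
has the polyhedral boundary $\delta_1\times B^+-\delta_0\times B^-$. It satisfies $\tilde S(t)=S(t)$ for a.e.\ $t$, and $\Var_\phi(\tilde S)\le\Var_\phi(S)+\varepsilon/2$.

\smallskip\noindent\emph{Step 2: Approximation in space-time.}
Define an integrand on $\R^{1+d}\times\ext{1+k}\R^{1+d}$ by
\[
 \Psi((t,x),\xi):=\psi(x,\xi')+\phi(x,\pbf\xi).
\]
It is flat. Indeed, if $\xi'=\sum_i\eta_i$ and $\pbf\xi=\sum_l\zeta_l$ are decompositions into simple vectors, then so is $\xi=\sum_ie_0\wedge\eta_i+\sum_l\zeta_l$. The $\Psi$-values of its terms add up to $\sum_i\psi(x,\eta_i)+\sum_l\phi(x,\zeta_l)$, which can be made arbitrarily close to $\Psi((t,x),\xi)$.

We may therefore apply Proposition \ref{pp:Static} to $\tilde S$ in $(-1,2)\times\Int K$, with integrand $\Psi$ and tolerance $2^{-j}$. This gives $\tilde S=Q_j+\partial X_j$ with $Q_j$ polyhedral, $\Mbf(X_j)\le2^{-j}$ and $\Mbf_\Psi(Q_j)\le\Mbf_\Psi(\tilde S)+2^{-j}$. Put $u_j(t):=\Mbf_\psi(Q_j(t))$ and $u(t):=\Mbf_\psi(S(t))$. By \eqref{eq:Coarea}, these functions are integrable on $\R$ and the last inequality can be written as
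\begin{equation}\label{eq:Sum}
 \bigl(\Var_\phi(Q_j)-\Var_\phi(\tilde S)\bigr)+\int(u_j-u)_+\dd t\le\int(u-u_j)_+\dd t+2^{-j}.
\end{equation}

By \eqref{eq:Slice} we have $\sum_j\int\Mbf(X_j(t))\dd t<\infty$. So, for a.e.\ $t$, we have $\Mbf(X_j(t))\to0$, and $Q_j(t)=S(t)+\partial(X_j(t))$ converges to $S(t)$ as a distribution. Then \eqref{eq:LSC} gives $u\le\liminf_ju_j$ a.e. Since $0\le(u-u_j)_+\le u$, the right-hand side of \eqref{eq:Sum} tends to zero by dominated convergence.

Also $Q_j\to\tilde S$ as distributions. Applying \eqref{eq:LSC} to the spatial components $\pbf\vec Q_j\Vert Q_j\Vert$ shows that the first term of \eqref{eq:Sum} has non-negative lower limit. Both terms on the left of \eqref{eq:Sum} must therefore tend to zero, and we conclude that
\begin{equation}\label{eq:Strict}
 \Var_\phi(Q_j)\to\Var_\phi(\tilde S),\qquad u_j\to u\quad\text{in }\Lrm^1(\R).
\end{equation}

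\smallskip\noindent\emph{Step 3: Deleting the bad times.}
Let $L:=\esssup u\in[0,\infty]$. The set
\[
 \{t\in(0,1):u_j(t)<L+\varepsilon\}
\]
has measure at least $1-\varepsilon^{-1}\Vert u_j-u\Vert_{\Lrm^1}$. By Lemma \ref{lm:Delete}, it is open after the removal of finitely many points. It therefore contains a finite union $G_j$ of closed intervals such that $|G_j|\to1$. For $j$ so large that $|G_j|\ge1/2$, put
\[
 P_j:=(\Phi_{G_j})_*Q_j\in\Prm_{1+k}([0,1]\times K).
\]
Lemma \ref{lm:Delete} shows that $P_j$ satisfies (3). Together with \eqref{eq:Strict}, it also gives
\begin{equation}\label{eq:Energy}
 \limsup_{j\to\infty}\Var_\phi(P_j)\le\Var_\phi(S)+\frac\varepsilon2,\qquad
 \limsup_{j\to\infty}\int\Mbf_\psi(P_j(t))\dd t\le\int u\dd t.
\end{equation}

Let $H_j$ be the affine homotopy from the identity to $\Phi_{G_j}$. These two maps agree on $\supp\partial\tilde S\subset\{0,1\}\times\R^d$, so $H_j(\partial\tilde S)=0$ by \eqref{eq:Homotopy}. Pushing forward $Q_j=\tilde S-\partial X_j$ now yields
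\begin{equation}\label{eq:Final}
 P_j-S=\delta_0\times Y^--\delta_1\times Y^++\partial Z_j,\qquad Z_j:=H_j(\tilde S)-(\Phi_{G_j})_*X_j.
\end{equation}
The current $Z_j$ is supported in $[0,1]\times K$, and \eqref{eq:Homotopy} and \eqref{eq:Clock} give
\[
 \Mbf(Z_j)\le2^{k+1}(1-|G_j|)\,\Mbf(\tilde S)+2^{k+2}\,2^{-j}\longrightarrow0.
\]

Take $P:=P_j$ with $j$ large. Since $2\alpha\le\varepsilon/2$, property (1) follows from \eqref{eq:Energy} and \eqref{eq:Final}. By \eqref{eq:Final} we have $\partial P=\partial\tilde S$, so $P$ is a space-time trajectory with endpoints $B^\pm$. Properties (2), (4) and (6) thus follow from \eqref{eq:Ends} and the choices made in Step 1. If $S$ is integral, then so are its endpoints, and hence in turn $Y^\pm$, $\tilde S$, $Q_j$, $X_j$, $P_j$ and $Z_j$. In that case \eqref{eq:Final} gives (5). \qed

\end{document}
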